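# Measuring the dynamic structure factor of a quantum gas without heating it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons scattered from a quantum gas into an optical cavity carry its dynamic structure factor. With a broadband cavity they also deposit energy, at a cost per photon that a weaker probe does not reduce. Here we show theoretically that shaping the spectrum of the cavity vacuum removes this cost. If the spectrum obeys detailed balance about the pump frequency, any interacting gas has an exact equilibrium state in which it keeps emitting its structure factor. We bound the distance of the full many-body state from the undisturbed Gibbs state. At fixed collective coupling, the bound is uniform in time, in atom number and across a phase transition. We construct a passive filter that meets the condition to accuracy $\varepsilon$ with asymptotically $\ln(1/\varepsilon)/[2\ln\ln(1/\varepsilon)]$ resonator modes, and prove this number optimal. Arbitrarily many photons can then be collected at arbitrarily small disturbance.

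---

The dynamic structure factor resolves the density fluctuations of a many-body system in momentum and energy [1]. Landig *et al.* measured it in real time for a condensate undergoing self-organization, using pump light scattered spontaneously into a cavity [2,3]. The sample survives this measurement but is driven out of equilibrium. Their linearized theory gives a backaction occupation of the soft mode that diverges at the critical point and depends on the atomic damping. Such heating has also been observed and calculated in other settings [4,5], and photon loss can change critical exponents [6].

Measurements that preserve a Gibbs state were recently found as quantum algorithms [7–9]. They use the record of a detailed-balance process as the signal, an idea that we also use. However, they rely on simulated evolution under the system Hamiltonian, which is not available for a trapped gas. Chen and Gilyén anticipate analog versions without constructing one [8].

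Detailed balance has separately been pursued as a way to engineer a temperature. Shabani and Neven proposed approximating it with lossy resonators, with a weak-coupling error bound that grows with system size and relaxation time [10]. Lebreuilly *et al.* showed within Bogoliubov theory that non-thermal reservoirs obeying it act thermally [11]. Violations of detailed balance by damped modes are studied in Refs. [12,13].

Here we give a passive optical measurement that does not heat the gas and requires no knowledge of its Hamiltonian. It rests on the known equivalence between a thermal reservoir and a vacuum field with both signs of frequency [14,15]. Our contributions are the exact readout in equilibrium, a non-perturbative bound on the disturbance, and an optimal finite filter.

## Results

### System description

We set $\hbar=k_B=1$ and $\beta=1/T$. Consider $N$ trapped bosons or fermions of mass $m$. Their Hamiltonian $\hat H$ consists of the kinetic energy and arbitrary position-dependent potentials and interactions. It may include the static long-range interaction, mediated by a far-detuned mode, that drives self-organization.

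As in Ref. [2], the light couples to $\hat\Theta=\sum_j\cos k\hat x_j\cos k\hat z_j$. We use only that $\|\hat\Theta\|\le N$ and that

$$\hat G\equiv[\hat\Theta,[\hat H,\hat\Theta]]=\frac1m\sum_j|\nabla_j\Theta|^2\le f\equiv\frac{Nk^2}{m},\qquad[\hat G,\hat\Theta]=0.\tag{1}$$

In the frame rotating at the pump frequency, the full Hamiltonian is

$$\hat H+\hat\Theta\hat F+\int\!d\omega\,\omega\,\hat b^\dagger_\omega\hat b_\omega,\qquad \hat F=\int\!d\omega\sqrt{\frac{J(\omega)}{2\pi}}\,(\hat b_\omega+\hat b^\dagger_\omega).\tag{2}$$

The modes $\hat b_\omega$ diagonalize the empty optical system, and $\omega$ takes both signs. The incoming field is the vacuum. A single cavity with field decay rate $\kappa$, detuning $\Delta$ and two-photon Rabi frequency $\eta$ has the vacuum spectrum $J=2\kappa\eta^2/[(\omega-\Delta)^2+\kappa^2]$.

### Dynamic structure factor

Starting from a dark cavity, the mean number of photons per unit frequency after a time $t$ is exactly

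$$n(\omega,t)=\frac{J(\omega)}{2\pi}\int_0^t\!\!\int_0^t ds\,ds'\,e^{-i\omega(s'-s)}\langle\hat\Theta(s')\hat\Theta(s)\rangle .\tag{3}$$

In a stationary state the spectral flux is therefore

$$I(\omega)=\frac{J(\omega)S(-\omega)}{2\pi},\qquad S(\omega)=\int\!dt\,e^{i\omega t}\langle\hat\Theta(t)\hat\Theta(0)\rangle.\tag{4}$$

Up to normalization and an elastic peak, $S$ is the dynamic structure factor at the checkerboard wavevector [2].

The cavity of Ref. [2] has a flat spectrum on the atomic frequency scale. A flat spectrum heats the gas at the rate $J\langle\hat G\rangle/2$ and yields the photon flux $J\langle\hat\Theta^2\rangle$. The energy deposited per photon is thus independent of $J$. At threshold, the single-mode heating rate in Ref. [2] is about $2\times10^4\,k_BT$ per second (Methods).

For a general spectrum, a thermal gas absorbs to lowest order the power

$$\int_0^\infty\frac{d\omega}{2\pi}\,\omega S(\omega)\left[J(-\omega)-e^{-\beta\omega}J(\omega)\right].$$

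This vanishes for every gas only if

$$J(-\omega)=e^{-\beta\omega}J(\omega).\tag{5}$$

Our first result is that this condition suffices at any coupling strength (Supplementary Note 1).

*If $J$ is integrable and obeys Eq. (5), there is a state of atoms and light with a finite mean photon number in which the gas is stationary. In this state the gas is in exact equilibrium with a harmonic reservoir at temperature $T$. It emits the flux (4) indefinitely, with $S$ the equilibrium spectrum.*

Since $S(-\omega)=e^{-\beta\omega}S(\omega)$ in equilibrium, the flux is even in $\omega$. Both sidebands are present, and they transfer no net energy.

### Disturbance of the gas

Equilibrium with a strongly coupled reservoir may still differ from the state of the undisturbed gas. Moreover, a real filter meets Eq. (5) only approximately. To cover both effects, let $J$ be any integrable spectrum with

$$J(\omega)>J(-\omega)\ge e^{-\beta\omega}J(\omega)\qquad(\omega>0),$$

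and add to it a flat floor $w\ge0$ describing unfiltered losses. For $\omega>0$ define

$$\Gamma(\omega)=J(\omega)-J(-\omega),\qquad J_x(\omega)=\frac{J(-\omega)-e^{-\beta\omega}J(\omega)}{1-e^{-\beta\omega}},$$

$$V=\int_0^\infty\frac{d\omega}{2\pi}\frac{\Gamma(\omega)}{\omega},\qquad\overline{\xi^2}=\int_0^\infty\frac{d\omega}{\pi}J_x(\omega).\tag{6}$$

Here $\Gamma$ describes optical damping, $V$ is the static interaction mediated by the probe, and $J_x$ is the noise in excess of thermal noise.

The reference state $\rho_T$ is the Gibbs state of the closed system $\hat H_0=\hat H-V\hat\Theta^2$. We compare it with the state $\rho(t)$ of all $N$ atoms, averaged over photon records. The measure is the relative entropy $D(\rho\|\rho_T)=\mathrm{tr}\,\rho(\ln\rho-\ln\rho_T)$. It controls every observable through Pinsker's inequality, $\|\rho-\rho_T\|_1\le\sqrt{2D}$.

Our second result holds *for every gas, coupling strength and time* (Supplementary Note 2):

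$$D(\rho(t)\|\rho_T)\le\left[\sqrt{\Phi_0+\tfrac12\beta fwt}+t\sqrt{\tfrac12\beta f\,\overline{\xi^2}}\right]^2.\tag{7}$$

The constant $\Phi_0$ depends on the preparation. If the pump is switched on suddenly with the gas in $\rho_T$, then $\Phi_0=\beta V\langle\hat\Theta^2\rangle$. If gas and reservoir start in joint equilibrium, then

$$0\le\Phi_0\le\frac{\beta^2fV}{12}.\tag{8}$$

Under Eq. (5) and for $w=0$, the disturbance never exceeds $\Phi_0$. The bound (8) depends on the gas only through the collective coupling $fV\propto NJ$. It contains no gap, susceptibility or relaxation time, and so it holds unchanged at a critical point. By comparison, the general strong-coupling bounds of Ref. [16] involve the operator norm of the coupling, which is infinite here.

### Realization with a finite filter

Finitely many resonators give a rational $J$, which cannot obey Eq. (5) exactly. Choose a bandwidth $\Omega$ and an integer $M\ge2$. Put $X=\beta\Omega/2$ and $e_n(x)=\sum_{l=0}^nx^l/l!$. We propose the spectrum

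$$J_M(\omega)=J_0\,\frac{e_{2M-2}(\beta\omega/2)}{1+(\omega/\Omega)^{2M}}.\tag{9}$$

It is produced by $M$ passively coupled modes with one output port, and only one of the modes overlaps the atoms. It meets the conditions for Eq. (7), with

$$0\le J_x\le\varepsilon_MJ_0,\qquad\overline{\xi^2}\le\frac{2}{\pi}\varepsilon_MJ_0\Omega,\qquad V\le\frac{4\sinh X}{3\pi}J_0,\qquad\varepsilon_M=\frac{X^{2M-2}}{(2M-2)!}.\tag{10}$$

The excess noise thus falls factorially with $M$, while $J_M\ge J_0e^{-X}/2$ throughout the band $|\omega|\le\Omega$.

Our third result is that this filter is asymptotically optimal (Supplementary Note 3). *Fix $\beta$, $\Omega$ and $0<a\le e^{-X}/2$. Consider passive networks with vacuum inputs such that $J\ge aJ_{\max}$ on $[0,\Omega]$ and $|J(-\omega)-e^{-\beta\omega}J(\omega)|\le\varepsilon J_{\max}$ for all $\omega>0$. As $\varepsilon\to0$, the least number of modes of such a network is*

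$$M(\varepsilon)=(1+o(1))\,\frac{\ln(1/\varepsilon)}{2\ln\ln(1/\varepsilon)}.\tag{11}$$

Shabani and Neven posed the minimization of this error over a finite band for independent resonators [10]. Known constructions for reproducing a prescribed reservoir use polylogarithmically many modes [17,18]. Fewer suffice here because only detailed balance is prescribed.

Our fourth result combines these bounds (Supplementary Note 4). *Fix the gas, and a band containing part of its spectral weight. Start from $\rho_T$ and a dark cavity, with $w=0$. For a run of duration $t$, a filter with $M=(1+o(1))\ln t/\ln\ln t$ modes keeps $D=O(J_0)$ throughout. At any fixed resolution in the band, the mean photon spectrum gives the structure factor of the undisturbed gas with error $O(\sqrt{J_0})+O(1/t)$.*

The implied constants do not depend on $t$, and for small $J_0$ the photon number grows in proportion to $t$. One can therefore choose the disturbance as small as desired and then the photon number as large as desired. With a flat spectrum, the deposited energy grows with every photon.

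As an example, take the temperature $T=38$ nK and duration $t=0.5$ s of Ref. [2]. Choose $\Omega=2T\approx2\pi\times1.6$ kHz, $J_0=T^2/f$, $M=7$ and $w=0$. For an equilibrium start, Eqs. (7), (8) and (10) give $D<0.09$ during the entire run, for any $N$. A soft mode of frequency $\omega_s=T$ then emits about $2\times10^3$ photons per second. A flat spectrum of height $J_0$ would deposit about $600\,k_BT$ in the same time.

### Critical fluctuations

Under Eq. (5), the free energy of the measured gas differs from that of the closed system by at most $\beta fV/12$. This holds in any symmetry-breaking field. At fixed collective coupling, the two systems therefore have the same free energy per atom as $N\to\infty$, and hence the same phase boundary and equation of state.

Because the state is thermal, the spontaneous light also gives the static susceptibility,

$$\chi=\int\frac{d\omega}{2\pi}\,\frac{1-e^{-\beta\omega}}{\omega}\left[S(\omega)-2\pi\langle\hat\Theta\rangle^2\delta(\omega)\right].$$

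Harris's inequality [19] applies as well:

$$T\chi\le\mathrm{Var}\,\hat\Theta\le T\chi+\beta f/12.\tag{12}$$

Since $f/N$ is constant, the density fluctuations diverge with the exponent of $\chi$ on both sides of the transition, whatever the atomic damping.

For a flat spectrum, linearized theory adds a term $T_{\rm ba}\chi$ to the variance. Here $T_{\rm ba}=J\langle\hat G\rangle/(4\gamma)$, and $\gamma$ is the damping rate of the soft mode. In Ref. [2], $T_{\rm ba}$ is about $5T$, and $\gamma$ varies strongly with pump power. Exponents fitted over a finite range therefore depend on the damping. The filter removes this term.

## Discussion

Backaction heating is not a necessary cost of measuring the dynamic structure factor by spontaneous scattering. A filter that depends only on the temperature removes it for any gas. The temperature can also be checked from the signal. At weak coupling, the sideband ratio is $I(\omega)/I(-\omega)=e^{(\beta-\beta_{\rm gas})\omega}$, so equal sidebands show that filter and gas are matched.

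The method has limits.

- The signal relies on thermal excitations and carries a factor $e^{-\beta\omega}$. It suits soft modes near a transition and vanishes at $T=0$.
- At finite coupling the probe damps the modes, by about $2\pi\times100$ Hz in the example. This broadening vanishes as $J_0\to0$ and can be subtracted in the linear regime.
- Resonators with kilohertz linewidths are needed, and unfiltered mirror loss enters through $w$. Free-space scattering and fluctuations of the dispersive cavity shift are outside the model.
- We do not prove that the gas relaxes to joint equilibrium, or that a single photon record converges to the mean spectrum. Both depend on the gas. The bound (7) and the fourth result assume neither.

## Methods

All results are analytical. We discretize the continuum in Eq. (2) and derive bounds that do not depend on the discretization. The force $\hat F$ is Gaussian, so the gas depends on the light only through the correlation function of $\hat F$, which converges as the grid is refined. The bounds pass to the limit by lower semicontinuity of the relative entropy. We assume that the trap makes the partition function finite.

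The estimates use $\kappa=2\pi\times1.25$ MHz and $\Delta=2\pi\times15.1$ MHz from Ref. [2]. We take the bare mode frequency $\omega_0=k^2/m\approx2\pi\times7.4$ kHz, a typical damping $\gamma=2\pi\times300$ Hz, and $\langle\hat G\rangle=f/2$ for an unmodulated density.

A single cavity mediates the interaction $V_0=\eta^2\Delta/(\Delta^2+\kappa^2)$ and has $J(0)=2\kappa V_0/\Delta$. The single-mode threshold condition $2V_0\langle\hat G\rangle=\omega_0^2$ then gives the heating rate $\kappa\omega_0^2/(2\Delta)$.

In the example, $T=5.0\times10^3\,\mathrm s^{-1}$, $V<J_0/2$ and $\varepsilon_7=1/12!$. The two terms in Eq. (7) are below $0.205$ and $0.092$. The flux and damping estimates treat the soft mode as harmonic, with squared matrix element $\langle\hat G\rangle/(2\omega_s)$.

## Supplementary Information

### Supplementary Note 1: Theoretical description

**Mapping to a thermal reservoir.** Take modes $\hat b_{j\pm}$ at frequencies $\pm\omega_j$, with spacing $d\omega$. Put

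$$g_j^2=\frac{\Gamma(\omega_j)\,d\omega}{2\pi},\qquad n_j=\frac{J(-\omega_j)}{\Gamma(\omega_j)},\qquad u_j=\sqrt{1+n_j},\qquad v_j=\sqrt{n_j}.$$

The two modes couple to $\hat\Theta$ with strengths $u_jg_j$ and $v_jg_j$. Following Refs. [14,15], introduce the bosonic operators

$$\hat c_j=u_j\hat b_{j+}+v_j\hat b_{j-}^\dagger,\qquad\hat d_j=u_j\hat b_{j-}+v_j\hat b^\dagger_{j+}.$$

The Hamiltonian (2) becomes $\hat H_{\rm tot}-\sum_j\omega_j\hat d_j^\dagger\hat d_j$, with

$$\hat H_{\rm tot}=\hat H+\hat\Theta\hat F+\hat H_B,\qquad\hat F=\sum_jg_j(\hat c_j+\hat c_j^\dagger),\qquad\hat H_B=\sum_j\omega_j\hat c_j^\dagger\hat c_j .$$

The $d$ modes decouple. In the optical vacuum, each $c$ mode is thermal with occupation $n_j$.

Our assumption on $J$ says that $n_j\ge\bar n_T(\omega_j)=(e^{\beta\omega_j}-1)^{-1}$. The state of mode $j$ is therefore a Gibbs state at temperature $T$, displaced by a random Gaussian amplitude of variance $n_j-\bar n_T$. Undoing these displacements leaves a reservoir in its Gibbs state $\rho_B$ and a classical term $\xi(t)\hat\Theta$ in the Hamiltonian. The noise $\xi$ has the even spectrum $\Gamma(n-\bar n_T)=J_x$ and variance $\overline{\xi^2}$.

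The floor $w$ gives a commuting force with correlation $w\,\delta(t-t')$. It adds $-\frac w2[\hat\Theta,[\hat\Theta,\sigma]]$ to the equation of motion of the joint state $\sigma$. This term cannot lower the entropy, and it raises the energy at the rate $w\langle\hat G\rangle/2$.

**Spectrum of the light.** The Heisenberg equation gives

$$e^{i\omega t}\hat b_\omega(t)=\hat b_\omega-i\sqrt{\frac{J(\omega)}{2\pi}}\int_0^tds\,e^{i\omega s}\hat\Theta(s).\tag{S1}$$

The first term annihilates the vacuum. Taking the squared norm proves Eq. (3).

**Stationary state.** Assume Eq. (5), so that $\xi=0$ and $v_j=u_je^{-\beta\omega_j/2}$. The Gibbs state $\sigma_{\rm eq}$ of $\hat H_{\rm tot}$ is then stationary. We must show that it corresponds to a physical light field with finitely many photons.

Purify it as $\Psi\propto e^{-\beta\hat H_{\rm tot}/2}|\mathbb 1\rangle$. The unnormalized maximally entangled vector $|\mathbb 1\rangle$ pairs the gas with a fictitious copy and each $c$ mode with its $d$ mode. Dropping the index $j$, it obeys $\hat d^\dagger|\mathbb 1\rangle=\hat c|\mathbb 1\rangle$ and $\hat d|\mathbb 1\rangle=\hat c^\dagger|\mathbb 1\rangle$.

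Write $\hat A_\tau=e^{-\tau\hat H_{\rm tot}}\hat Ae^{\tau\hat H_{\rm tot}}$. Then $\hat d^\dagger\Psi=\hat c_{\beta/2}\Psi$ and $\hat d\Psi=(\hat c^\dagger)_{\beta/2}\Psi$, where

$$\partial_\tau\hat c_\tau=\omega\hat c_\tau+g\hat\Theta_\tau,\qquad\partial_\tau(\hat c^\dagger)_\tau=-\omega(\hat c^\dagger)_\tau-g\hat\Theta_\tau .$$

Insert the solutions into $\hat b_+=u\hat c-v\hat d^\dagger$ and $\hat b_-=u\hat d-v\hat c^\dagger$. The homogeneous parts cancel, leaving

$$\hat b_+\Psi=-ug\int_0^{\beta/2}\!d\tau\,e^{-\omega\tau}\hat\Theta_\tau\Psi,\qquad\hat b_-\Psi=-ug\int_0^{\beta/2}\!d\tau\,e^{-\omega(\beta/2-\tau)}\hat\Theta_\tau\Psi.$$

Let $p_a$ be the Gibbs weights of $\hat H_{\rm tot}$, and put $r=2\tau/\beta\in[0,1]$. The weighted arithmetic–geometric mean inequality gives

$$\|\hat\Theta_\tau\Psi\|^2=\sum_{ab}p_a^{1-r}p_b^r|\Theta_{ab}|^2\le\langle\hat\Theta^2\rangle.$$

The total photon number in $\Psi$ is thus at most $\frac12\beta^2\langle\hat\Theta^2\rangle\int_0^\infty J\,d\omega/2\pi$, which is finite.

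Now apply Eq. (S1) to $\Psi$ and integrate the squared norm against a bounded continuous function of $\omega$. The first term contributes a constant, and the cross term is $O(\sqrt t)$. The second term grows linearly in $t$, with the rate given by Eq. (4). This proves the first result.

### Supplementary Note 2: Bound on the disturbance

Write $\hat H_{\rm tot}=\hat H_0+\hat K_1$, where

$$\hat K_s=\sum_j\omega_j\Big(\hat c_j+\frac{sg_j}{\omega_j}\hat\Theta\Big)^\dagger\Big(\hat c_j+\frac{sg_j}{\omega_j}\hat\Theta\Big)=\hat H_B+s\hat\Theta\hat F+s^2V\hat\Theta^2 .$$

Let $Z(s)=\mathrm{tr}\,e^{-\beta(\hat H_0+\hat K_s)}$, so that $Z(0)=Z_{\rm gas}Z_B$. For a joint state $\sigma$ with von Neumann entropy $\mathcal S(\sigma)$, define

$$\Phi(\sigma)=\beta\,\mathrm{tr}\,\sigma\hat H_{\rm tot}-\mathcal S(\sigma)+\ln Z(0).$$

The constant $\Phi_0$ in Eq. (7) is the initial value of $\Phi$. For $\sigma=\rho_T\otimes\rho_B$ it equals $\beta V\langle\hat\Theta^2\rangle$.

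**The functional $\Phi$ bounds the disturbance.** Let $\rho$ be the marginal of $\sigma$ on the gas. For each eigenvalue of $\hat\Theta$, the operator $\hat K_1$ is a displaced copy of $\hat H_B$. Hence $\mathrm{tr}_Be^{-\beta\hat K_1}=Z_B\mathbb 1$.

We use the Gibbs variational principle, followed by the Golden–Thompson inequality $\mathrm{tr}\,e^{A+B}\le\mathrm{tr}\,e^Ae^B$ [20]:

$$\mathcal S(\sigma)+\mathrm{tr}\,\sigma(\ln\rho-\beta\hat K_1)\le\ln\mathrm{tr}\,e^{\ln\rho-\beta\hat K_1}\le\ln\mathrm{tr}\,\rho\,e^{-\beta\hat K_1}=\ln Z_B .$$

Singular $\rho$ are covered by a limit. Since $D(\rho\|\rho_T)=\mathrm{tr}\,\rho\ln\rho+\beta\langle\hat H_0\rangle+\ln Z_{\rm gas}$, this says

$$0\le D(\rho\|\rho_T)\le\Phi(\sigma).\tag{S2}$$

**Equilibrium value.** We have $\Phi(\sigma_{\rm eq})=\ln[Z(0)/Z(1)]$. Work in the Gibbs state of $\hat H_0+\hat K_s$, with energies $E_a$ and weights $p_a$. Define $\hat A(\tau)$ by evolution under this Hamiltonian to the imaginary time $-i\tau$. With $\nu_n=2\pi n/\beta$, put

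$$\chi_n=\int_0^\beta d\tau\,e^{i\nu_n\tau}\langle\hat\Theta(\tau)\hat\Theta\rangle .$$

The reservoir terms commute with $\hat\Theta$, so the double commutator equals $\hat G$ for every $s$. For $n\ne0$ the spectral representation gives

$$0\le\chi_n=\sum_{ab}|\Theta_{ab}|^2\frac{(p_a-p_b)(E_b-E_a)}{(E_b-E_a)^2+\nu_n^2}\le\frac{\langle\hat G\rangle}{\nu_n^2}\le\frac f{\nu_n^2}.$$

Summing over $n\neq 0$ yields

$$0\le\sum_{n\ne0}\chi_n\le\frac{\beta^2f}{12}.\tag{S3}$$

Because $\beta\langle\hat\Theta^2\rangle=\sum_n\chi_n$ and $\chi_{n=0}=\chi+\beta\langle\hat\Theta\rangle^2$, this is Eq. (12).

Next let $\hat q_j=\hat c_j+\hat c_j^\dagger$ and $C_j(\tau)=\langle\hat q_j(\tau)\hat\Theta\rangle$. The equation of motion is

$$C_j''=\omega_j^2C_j+2s\omega_jg_j\langle\hat\Theta(\tau)\hat\Theta\rangle.$$

Both $C_j$ and $C_j'$ are periodic on $[0,\beta]$, since $\hat\Theta$ commutes with the reservoir operators. The Fourier coefficients of $C_j$ are therefore $-2s\omega_jg_j\chi_n/(\omega_j^2+\nu_n^2)$. It follows that

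$$-\frac{d\ln Z}{ds}=\beta\langle\hat\Theta\hat F+2sV\hat\Theta^2\rangle=s\sum_n\chi_n\sum_j\frac{2g_j^2}{\omega_j}\,\frac{\nu_n^2}{\omega_j^2+\nu_n^2}.$$

The inner sum vanishes for $n=0$ and otherwise lies between $0$ and $2V$. The zero-frequency term, which diverges at a critical point, thus drops out. By Eq. (S3), the right side lies between $0$ and $sV\beta^2f/6$.

Integrating over $0\le s\le1$ proves Eq. (8). The free energy shift of the gas is $T\ln[Z(0)/Z(1)]$, so its bound follows too.

**Growth in time.** Let $\mathcal V=\langle i[\hat H_{\rm tot},\hat\Theta]\rangle$. For real $\alpha$, Eq. (1) gives the exact identity

$$e^{i\alpha\hat\Theta}\hat H_{\rm tot}e^{-i\alpha\hat\Theta}=\hat H_{\rm tot}-i\alpha[\hat H_{\rm tot},\hat\Theta]+\tfrac12\alpha^2\hat G.$$

The transformed state has the same entropy as $\sigma$, and its $\Phi$ is non-negative by Eq. (S2). Hence $\Phi/\beta-\alpha\mathcal V+\alpha^2f/2\ge0$ for all $\alpha$, which means

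$$\mathcal V^2\le2f\Phi/\beta.\tag{S4}$$

For a fixed realization of $\xi$, the entropy does not decrease. The energy changes at the rate $-\xi\mathcal V+w\langle\hat G\rangle/2$. Average over $\xi$ and apply the Cauchy–Schwarz inequality together with Eq. (S4):

$$\frac{d\overline\Phi}{dt}\le\sqrt{2\beta f\,\overline{\xi^2}\;\overline\Phi}+\frac{\beta fw}2 .$$

The right side of Eq. (7) has the same initial value as $\overline\Phi$. Differentiation shows that it satisfies the reverse inequality, so it bounds $\overline\Phi$. The case $\Phi_0=0$ follows by a limit. Finally, convexity of $D$ and Eq. (S2) give $D(\rho(t)\|\rho_T)\le\overline\Phi(t)$, which proves Eq. (7).

### Supplementary Note 3: The filter

**Error.** Put $n=2M-2$, $x=\beta\omega/2$ and $B=[1+(x/X)^{2M}]^{-1}$. Because $n$ is even, $e_n(x)\ge e^x$ for $x\le0$. Also $e_n(x)\ge1$ for $x\ge0$. So $J_M$ is positive everywhere, and $J_M\ge J_0e^{-X}/2$ in the band.

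For $x>0$,

$$J_x=J_0B\,\frac{h(x)}{2\sinh x},\qquad h(x)=e^xe_n(-x)-e^{-x}e_n(x).$$

We have $h(0)=0$. The identity $e_n-e_n'=x^n/n!$ gives $h'=2\cosh x\cdot x^n/n!$. Hence $0\le h\le2\sinh x\cdot x^n/n!$, and

$$0\le J_x\le\varepsilon_MJ_0\min\{1,(\Omega/\omega)^2\}.$$

The odd part of $e_n$ has non-negative coefficients and degree $2M-3$. At $x=X$ it is at most $\sinh X$. Comparing monomials with their values at $X$ gives

$$0<\Gamma\le2J_0\sinh X\,\min\{\omega/\Omega,(\Omega/\omega)^3\},\qquad J_M\le J_0e^X\min\{1,(\Omega/\omega)^2\}.$$

Integrating these bounds proves Eq. (10).

**Construction.** Rational spectra are known to be realizable by coupled damped modes [18,21]. The present case is explicit. Factor $J_M=|p/q|^2$, with $\deg p=M-1$ and

$$q(\omega)=\prod_{j=1}^M(\omega-z_j),\qquad z_j=\Delta_j-i\kappa_j=\Omega e^{-i\pi(2j-1)/2M}.$$

Take $M$ modes with detunings $\Delta_j$. Couple them by the Hermitian matrix with off-diagonal entries $-i\,\mathrm{sgn}(j-l)\sqrt{\kappa_j\kappa_l}$. Let them decay through the single channel $\sum_j\sqrt{2\kappa_j}\,\hat a_j$.

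The Langevin equations are those of a cascade of cavities. They give $\hat a_j(\omega)=\varphi_j(\omega)\hat b_{\rm in}(\omega)$, with the Takenaka–Malmquist functions

$$\varphi_j=\frac{i\sqrt{2\kappa_j}}{\omega-z_j}\prod_{l<j}\frac{\omega-z_l^*}{\omega-z_l}.$$

Each $\varphi_j$ introduces a new pole, so these functions are independent. They therefore span all ratios with denominator $q$ and numerator degree below $M$.

Choose $\eta_j$ such that $\sum_j\eta_j\varphi_j=p/q$. The force $\hat F=\sum_j\eta_j\hat a_j+\mathrm{h.c.}$ then has the spectrum $J_M$. A unitary change of basis makes the normalized combination $\sum_j\eta_j\hat a_j$ one of the modes. Only this mode couples to the atoms.

**Optimality.** Stirling's formula gives $\ln(1/\varepsilon_M)=2M\ln M-O(M)$. Together with $J_0\le J_{\max}\le e^XJ_0$, this proves the upper bound in Eq. (11).

For the converse we use a logarithmic-potential argument. The response of a passive $M$-mode network is the resolvent of an $M\times M$ matrix. Thus $R=J/J_{\max}$ is rational, with at most $2M$ zeros and $2M$ poles.

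Put $L=\max\{\Omega,\,T\ln(1/\varepsilon)\}$. By assumption, $R\ge a$ on $I_+=[0,\Omega]$. On $I_-=[-2L,-L]$ we have $R\le\varepsilon+e^{-\beta L}\le2\varepsilon$.

For complex $z$, let $U(z)$ be the mean of $\ln|\omega-z|$ over $I_+$ minus its mean over $I_-$. The mean over an interval of length $\ell$ is at least $\ln(\ell/2e)$. For $|z|\le4L$, both means are at most $\ln6L$. For $|z|>4L$, all distances lie between $|z|/2$ and $3|z|/2$, so $|U|\le\ln3$. In all cases,

$$-\ln(12eL/\Omega)\le U(z)\le\ln(12e).$$

Averaging $\ln R$ over the two intervals gives

$$\ln\frac a{2\varepsilon}\le\sum_{\rm zeros}U-\sum_{\rm poles}U\le2M\ln\frac{144e^2L}{\Omega}.$$

Since $\ln(L/\Omega)=\ln\ln(1/\varepsilon)+O(1)$, this is the lower bound in Eq. (11).

### Supplementary Note 4: Relation to the undisturbed spectrum

**Weak probe, arbitrary gas.** Start from $\rho_T\otimes\rho_B$ with $w=0$, and fix a duration $t$. Choose the smallest $M$ with $\varepsilon_M\le\pi N^2/(f\Omega t^2)$. Then $M=(1+o(1))\ln t/\ln\ln t$. By Eqs. (7) and (10), $\overline\Phi\le\Phi_*=O(J_0)$ throughout the run, uniformly in $t$.

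For any joint state, $D(\sigma\|\sigma_{\rm eq})=\Phi(\sigma)-\Phi(\sigma_{\rm eq})\le\Phi(\sigma)$. Apply Pinsker's inequality at times $0$ and $s$. On average over $\xi$, this gives

$$\|\sigma(s)-\rho_T\otimes\rho_B\|_1\le\sqrt{8\Phi_*}.$$

Now write

$$\langle\hat\Theta(s+\tau)\hat\Theta(s)\rangle=\mathrm{tr}\,\sigma(s)\,\hat U^\dagger\hat\Theta\hat U\hat\Theta,$$

where $\hat U$ propagates from $s$ to $s+\tau$. First replace $\sigma(s)$ by $\rho_T\otimes\rho_B$, which costs at most $N^2\sqrt{8\Phi_*}$.

Then replace both factors $\hat U$ by the evolution under $\hat H_0+\hat H_B$. The perturbation is $\hat\Theta(\hat F+\xi+V\hat\Theta)$, and the uncoupled evolution keeps the reservoir in $\rho_B$. By Duhamel's formula, each replacement costs on average at most $N^2\tau(NF_{\rm rms}+N^2V)$. Here

$$F_{\rm rms}^2=\langle\hat F^2\rangle_B+\overline{\xi^2}=\int\frac{d\omega}{2\pi}J_M\le\frac{2}{\pi}e^XJ_0\Omega.$$

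Let $C_0(\tau)$ be the thermal correlation function of the closed system and $S_0$ its spectrum. We have shown that

$$\big|\langle\hat\Theta(s+\tau)\hat\Theta(s)\rangle-C_0(\tau)\big|\le N^2\left[\sqrt{8\Phi_*}+2|\tau|(NF_{\rm rms}+N^2V)\right],\tag{S5}$$

where negative $\tau$ follows by complex conjugation.

Let $W(\omega)$ be a smooth resolution function supported in the band. Its Fourier transform decays faster than any power of $\tau$. Inserting Eq. (S5) into Eq. (3) therefore gives

$$\frac1t\int\!d\omega\,W(\omega)\frac{n(\omega,t)}{J_M(\omega)}=\int\!\frac{d\omega}{2\pi}W(\omega)S_0(-\omega)+O(\sqrt{J_0})+O(1/t).$$

The constants depend on the gas, $T$, $\Omega$ and $W$, but not on $t$ or $M$. Since $\|\hat H_0-\hat H\|\le VN^2=O(J_0)$, the same holds with the spectrum of $\hat H$ itself.

Finally, choose $0\le W\le1$ so that the leading term is positive. Because $J_M\ge J_0e^{-X}/2$ in the band, the photon number grows at least linearly in $t$ once $J_0$ is small. This proves the fourth result.

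**Finite probe, linearized gas.** This paragraph is used only for the comparison with Ref. [2] and for the remark on subtracting the broadening. Suppose that the gas responds linearly, with susceptibility $\chi_{\rm gas}(\omega)$ for $\hat H_0$ and intrinsic noise at temperature $T$. Eliminating the reservoir gives

$$\chi^{-1}(\omega)=\chi_{\rm gas}^{-1}(\omega)+2V-\sum_j\frac{2g_j^2\omega_j}{\omega_j^2-(\omega+i0)^2}.$$

The correction is fixed by the filter, so it can be subtracted from the measured response. Adding the noise sources, the inelastic spectrum is

$$S(\omega)=2[1+\bar n_T(\omega)]\,\mathrm{Im}\,\chi(\omega)+|\chi(\omega)|^2\left[J_x(|\omega|)+w\right].$$

For a single mode, $\chi(\omega)=\langle\hat G\rangle/(\omega_s^2-\omega^2-2i\gamma\omega)$ and $\int|\chi|^2d\omega/2\pi=\chi(0)\langle\hat G\rangle/(4\gamma)$. A flat spectrum thus adds $T_{\rm ba}\chi(0)$ to the variance. This reproduces the excess occupation $T_{\rm ba}/\omega_s$ of Ref. [2]. With the filter and $w=0$, the noise level $J$ in $T_{\rm ba}$ is replaced by at most $\varepsilon_MJ_0$.
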